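\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sdim}{\ensuremath{\mathrm{sdim}}}
\newtheorem{observation}{Observation}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\textit{\theenumi})}

\begin{document}
\pagestyle{plain}
\title{Recognizing Orders of Semiorder Dimension Two by the Lexicographic Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Semiorders are the partial orders that can be represented by intervals of unit length. The \emph{semiorder dimension} $\sdim(P)$ of a partial order $P$ is the least number of semiorders whose intersection is $P$. No characterization of the orders of semiorder dimension two has been known. Apke and Schrader~[\textit{Discrete Applied Mathematics}, 297:142--151, 2021] gave one, together with an efficient recognition algorithm, for the case in which $P$ is an interval order. We solve both problems for all finite orders. We prove that $\sdim(P)\leq 2$ if and only if an auxiliary graph $P^*$, whose edges record the copies of $\mathbf{2}+\mathbf{2}$ and $\mathbf{3}+\mathbf{1}$ in $P$, is bipartite. The proof extends the lexicographic method of Hell and Huang, in the form used by Francis and Jacob for threshold covers. It follows that orders of semiorder dimension two, and also unit parallelogram graphs, can be recognized in time $O(n^3)$.
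\end{abstract}

\section{Introduction}
All partial orders in this paper are finite and strict. An order $P=(X,<)$ is identified with the set of pairs $(x,y)$ such that $x<y$. It is a \emph{semiorder} if there is a function $f\colon X\to\mathbb{R}$ such that $x<y$ holds exactly when $f(x)+1<f(y)$. Scott and Suppes~\cite{scott} showed that the semiorders are the orders that contain neither $\mathbf{2}+\mathbf{2}$ nor $\mathbf{3}+\mathbf{1}$ as an induced suborder.

\begin{definition}[Semiorder dimension]
The \emph{semiorder dimension} $\sdim(P)$ of an order $P=(X,<)$ is the least positive integer $k$ such that $P$ is the intersection of $k$ semiorders on $X$.
\end{definition}

We call an ordered pair of elements $x,y$ with $x\not<y$ a \emph{gap}, and write it as $[x,y]$. In a representation of $P$ as an intersection, each gap has to be omitted by at least one of the semiorders. The following graph records pairs of gaps that cannot be omitted together.

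\begin{definition}[Auxiliary graph]
The vertices of the graph $P^*$ are the gaps of $P$. Gaps $[a,d]$ and $[c,b]$ are adjacent if $a<b$ and $c<d$. Gaps $[a,d]$ and $[d,c]$ are adjacent if $a<b<c$ for some $b\in X$. There are no other edges.
\end{definition}

The two kinds of edges come from the induced copies of $\mathbf{2}+\mathbf{2}$ and $\mathbf{3}+\mathbf{1}$ respectively. Suppose that a semiorder containing $P$, represented by $f$, omits both ends of an edge. An edge of the first kind would give $f(d)\leq f(a)+1<f(b)\leq f(c)+1<f(d)$, and an edge of the second kind would give $f(a)+2<f(c)\leq f(d)+1\leq f(a)+2$. So the omitted gaps form an independent set, and we have the following bound.

\begin{lemma}\label{lem:lower}
$\sdim(P)\geq\chi(P^*)$.
\end{lemma}

For several other notions of dimension, the corresponding bound is known to be exact when the auxiliary graph is bipartite. This holds for Ferrers dimension~\cite{cogis,ddf}, for order dimension (see~\cite{felsnertrotter}) and for threshold dimension~\cite{raschle}. Intersections of two interval orders can be recognized in quadratic time~\cite{ma}, and Mertzios~\cite{mertzios} gave a polynomial-time algorithm for intersections of a linear order and an interval order.

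Less is known about semiorders. Habib, Kelly and M\"ohring~\cite{hkm} asked in 1991 whether semiorder dimension is a comparability invariant, and Felsner and M\"ohring~\cite{felsnermohring} proved that having semiorder dimension two is one. Ryan~\cite{ryan} observed that the orders with $\sdim(P)\leq 2$ are the unit parallelogram orders. Takaoka~\cite{takaoka} characterized the intersections of a linear order and a semiorder, using rules for $\mathbf{2}+\mathbf{2}$ and $\mathbf{3}+\mathbf{1}$, and showed how to recognize them in polynomial time. Apke and Schrader~\cite{apke} pointed out that no characterization of the orders of semiorder dimension $k$ was known even for $k=2$. They characterized the \emph{interval orders} of semiorder dimension two and deduced that these can be recognized efficiently. As far as we know, both characterization and recognition have remained open for general orders. We settle them here.

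\begin{theorem}\label{thm:main}
A partial order $P$ satisfies $\sdim(P)\leq 2$ if and only if $P^*$ is bipartite.
\end{theorem}

In Section~\ref{sec:algorithms} we show that the condition can be tested in time $O(n^3)$, where $n=|X|$, and that the two semiorders can be found in time $O(n^4)$.

Not every 2-coloring of $P^*$ comes from two semiorders. Let $P$ consist of three unrelated chains $a_i<b_i$, with indices modulo 3. The three gaps $[a_{i+1},b_i]$ can be given the same color, but no semiorder containing $P$ omits all of them. So the colorings of the different components of $P^*$ have to be coordinated.

The \emph{lexicographic method} of Hell and Huang~\cite{hellhuang} coordinates such choices by fixing an ordering of the ground set and letting the lexicographically smallest member of each component decide how that component is colored. Francis and Jacob~\cite{francisjacob} applied it to threshold covers, and we follow their plan: color only the non-trivial components, show that the result has no ``switching paths'', and deal with the isolated vertices last. The edges of the second kind make an additional idea necessary. We assign a \emph{height} to each component. The rule of Hell and Huang is used for the components of infinite height. The others are colored greedily, in the lexicographic order of a key that puts higher components first. The analysis rests on a substitute for the triangle lemma of transitive orientation~\cite{gallai,golumbic}, which we derive from the classical mountain climbing lemma~\cite{whittaker}.

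\section{Preliminaries}\label{sec:prelim}
By Lemma~\ref{lem:lower}, only one direction of Theorem~\ref{thm:main} needs proof. In this section and the next, $P=(X,<)$ is an order for which $P^*$ is bipartite. If $u<x$, we say that $u$ is \emph{below} $x$ or is a \emph{lower neighbor} of $x$, and that $x$ is \emph{above} $u$ or is an \emph{upper neighbor} of $u$. We do not require that $x$ covers $u$.

For $x,y\in X$, let
\[W(x,y)=\{[u,y]\colon u<x,\ u\not<y\}\cup\{[x,v]\colon y<v,\ x\not<v\}.\]
The ordered pair $xy$ is an \emph{arc} if both $W(x,y)$ and $W(y,x)$ are non-empty. Its \emph{tail} is $x$, its \emph{head} is $y$, and its \emph{witnesses} are the gaps in $W(x,y)$. If $xy$ is an arc, then $x\neq y$, and the \emph{reverse} $yx$ is an arc too.

\begin{observation}\label{obs:witness}
For every arc $xy$, each witness of $xy$ is adjacent in $P^*$ to each witness of $yx$. Every edge of $P^*$ arises in this way.
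\end{observation}
\begin{proof}
Consider gaps $[u,y],[x,v]\in W(x,y)$ and $[u',x],[y,v']\in W(y,x)$, where $u<x<v'$ and $u'<y<v$ for those that exist. The pairs $[u,y],[u',x]$ and $[x,v],[y,v']$ are edges of the first kind, and the other two pairs are edges of the second kind. Conversely, in the notation of the definition of $P^*$, an edge of either kind joins a gap in $W(b,d)$ to a gap in $W(d,b)$.\hfill\qed
\end{proof}

Two arcs are \emph{linked} if they have a common witness or their reverses have a common witness. Let $\equiv$ be the equivalence relation generated by the links. Its equivalence classes are simply called \emph{classes}. The reverses of the arcs in a class $K$ form a class $K^{-1}$. In a proper 2-coloring of $P^*$, all witnesses of an arc have one color and all witnesses of its reverse have the other. Linked arcs therefore have witnesses of the same color, and so $K\neq K^{-1}$. The following is immediate from the definition of a link.

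\begin{observation}\label{obs:force}
Let $xy$ and $x'y$ be arcs. If some element is below $x$ and $x'$ but not below $y$, or is above $x$ and $x'$ but not above $y$, then $xy\equiv x'y$.
\end{observation}

Replacing $P$ by its dual turns each gap $[x,y]$ into $[y,x]$ and interchanges the roles of $W(x,y)$ and $W(y,x)$. It does not change the arcs, the links or the classes.
\medskip

We say that $x$ \emph{straddles} $y$ if there are elements $u<x<t$ with $u\not<y$ and $y\not<t$. We use three kinds of \emph{steps}.
\begin{itemize}
\item There is an \emph{up step} from $xy$ to $x'y'$ if $x<x'$, $y<y'$, $x\not<y'$ and $y\not<x'$.
\item A \emph{down step} is an up step taken backwards.
\item There is a \emph{side step} from $xy$ to $x'y$, and also from $yx$ to $yx'$, if both $x$ and $x'$ straddle $y$ and there is an element as in Observation~\ref{obs:force}.
\end{itemize}
In each case, the two pairs are arcs and are linked.

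A triple $(x,y,z)$ is a \emph{triangle} if any two of its entries form an arc and
\[xz\not\equiv yz,\qquad yx\not\equiv zx,\qquad zy\not\equiv xy.\]
Equivalently, no two of the classes of $xy,yz,zx$ are reverses of each other. Every permutation of a triangle is a triangle. Observation~\ref{obs:force} gives the following.

\begin{observation}\label{obs:private}
An element that is below two entries of a triangle is below all three. The same holds with ``above'' in place of ``below''.
\end{observation}

Thus a lower neighbor of an entry of a triangle is either \emph{common}, that is, below all three entries, or \emph{private}, that is, below neither of the other two. The same terms apply to upper neighbors. We use Observations~\ref{obs:force} and~\ref{obs:private} freely from now on.

\begin{lemma}\label{lem:local}
Let $(x,y,z)$ be a triangle.
\begin{enumerate}
\item\label{it:side} If there is a side step from $xy$ to $x'y$, then there is one from $xz$ to $x'z$.
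\item\label{it:link} Every arc linked to $xy$ can be reached from $xy$ in at most two steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(\ref{it:side}), assume by duality that some $u$ is below $x$ and $x'$ but not below $y$. Then $u\not<z$. Since $x$ straddles $y$, it straddles $z$. Choose $t$ with $x'<t$ and $y\not<t$. If $z<t$, then $zy\equiv x'y\equiv xy$, which is impossible in a triangle. So $x'$ straddles $z$, and we have the required side step.

For~(\ref{it:link}), let $x'y'$ be linked to $xy$. After reversing both arcs and passing to the dual if necessary, the common witness gives one of two cases.

In the first case, $x<x'$, $y<y'$ and $x\not<y'$. Then $z\not<y'$. If $y<x'$, then $z<x'$, so $[z,y']$ is a witness of both $zy$ and $x'y'$. This gives $zy\equiv xy$, a contradiction. Hence $y\not<x'$, and we have an up step.

In the second case, $y'=y$ and some $u$ is below $x$ and $x'$ but not below $y$. Then $u\not<z$. Suppose that some $v<y$ is not below $x'$. If $v<x$, then $v<z$, so $x'z$ is an arc and $xy\equiv x'y\equiv x'z\equiv xz$, a contradiction. Thus $v\not<x$, and we can step down from $xy$ to $uv$ and then up to $x'y$.

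We may therefore assume that every lower neighbor of $y$ is below $x'$. Since $W(y,x')\neq\emptyset$, there is $t$ with $x'<t$ and $y\not<t$, so $x'$ straddles $y$. As in~(\ref{it:side}), we have $z\not<t$. Hence $x'z$ is an arc, and $x'z\equiv xz$. An element below $y$ and not below $x$ would be below $x'$ and not below $z$, giving $yz\equiv x'z\equiv xz$. So there is no such element. Now $W(y,x)\neq\emptyset$ implies that $x$ straddles $y$, and we have a side step from $xy$ to $x'y$.\hfill\qed
\end{proof}

Triangles can also take steps. An \emph{up step} replaces each entry by one of its private upper neighbors, and a \emph{down step} replaces each entry by one of its private lower neighbors. A \emph{side step} replaces one entry, as $x$ is replaced by $x'$ in Lemma~\ref{lem:local}(\ref{it:side}). A step does not change the classes of the three arcs, so its result is a triangle. Every step can be taken backwards.

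A \emph{walk} is a sequence of arcs, or of triangles, in which consecutive terms are joined by a step. Its terms have integer \emph{levels}, defined up to an additive constant: an up step adds 1, a down step subtracts 1, and a side step keeps the level. The \emph{gain} of a walk is its last level minus its first, and the walk is \emph{balanced} if its gain is 0. Its \emph{height} is its highest level minus its lowest. An \emph{ascent} is a walk that starts at its lowest level and ends at its highest. A \emph{family} is a maximal set of triangles any two of which are joined by a walk.
\medskip

A \emph{profile} of height $h$ is a sequence $p_0,\ldots,p_r$ of integers in $\{0,\ldots,h\}$ such that $p_0=0$, $p_r=h$, and consecutive terms differ by at most 1. The next lemma is the discrete form of the mountain climbing lemma (see~\cite{whittaker}). We include its standard proof.

\begin{lemma}\label{lem:climb}
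Let $p_0,\ldots,p_r$ and $q_0,\ldots,q_s$ be profiles of the same height. One can move from $(0,0)$ to $(r,s)$ through pairs $(i,j)$ with $p_i=q_j$, so that each move either changes just one index by 1, or changes both indices by 1 and changes the common value.
\end{lemma}
\begin{proof}
Assume first that consecutive terms are always different. Add a first term $-1$ and a last term $h+1$ to both profiles. Form a graph on the pairs $(i,j)$ with $p_i=q_j$ by joining two pairs when both indices differ by 1. The first pair and the last pair have degree 1. For any other pair, let $\alpha$ of the two terms next to $p_i$, and $\beta$ of the two terms next to $q_j$, be larger than the common value. The degree is then $\alpha\beta+(2-\alpha)(2-\beta)$, which is even. So a path joins the first pair to the last, and we delete its two ends.

In general, contract each run of equal terms to a single term and apply the above. Moves that change one index allow us to cross the runs.\hfill\qed
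\end{proof}

We call such a sequence of moves a \emph{synchronization}. It visits every index of both profiles.

A \emph{mix} of two triangles $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ is a triple whose $i$th entry is $x_i$ or $y_i$ for each $i$. Two triangles are \emph{compatible} if all their mixes are triangles and any two of the mixes are joined by a balanced walk. Every triangle is compatible with itself.

\begin{lemma}\label{lem:mix}
The following hold for triangles.
\begin{enumerate}
\item\label{it:common} All mixes of two compatible triangles have the same common lower neighbors and the same common upper neighbors. Hence an entry has the same private neighbors in all mixes that contain it.
\item\label{it:keep} Two compatible triangles stay compatible if one takes a side step, if both take up steps, or if both take down steps.
\item\label{it:onesided} If a balanced walk never goes below its first level, or never goes above it, then its ends are compatible.
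\item\label{it:follow} If some walk starting at $T$ has positive gain, then $T$ is compatible with a triangle that has an up step. The dual statement also holds.
\end{enumerate}
\end{lemma}
\begin{proof}
The common neighbors of a triangle are determined by any two of its entries. Since we can pass between mixes by changing one entry at a time, (\ref{it:common}) follows.

For~(\ref{it:keep}), suppose that both triangles take up steps. By~(\ref{it:common}), each of their mixes has an up step to the corresponding mix of the new triangles. Down steps are similar. Now suppose that a side step replaces the first entry $x$ of one triangle by $x'$. Change the other two entries one at a time, applying Lemma~\ref{lem:local}(\ref{it:side}) each time. This shows that replacing $x$ by $x'$ is a side step in every mix with first entry $x$. So every new mix is an old mix or is joined to one by a side step.

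For~(\ref{it:onesided}), assume by duality that the walk never goes below its first level. Cutting it at a highest term $T$ gives two ascents of the same height that end at $T$. Follow a synchronization of them backwards and apply~(\ref{it:keep}) at each move.

For~(\ref{it:follow}), by going back and forth along the given walk we obtain an ascent $T_0,\ldots,T_r$ with levels $0,\ldots,h$ in which $T=T_i$ has a level $k<h$. Let $q$ be its profile, and obtain $p$ from $q$ by inserting the terms $k+1,k$ after position $i$. Follow a synchronization of $p$ and $q$ until just before the first index exceeds $i$. It is then at a pair $(i,j)$, and $T_i,T_j$ are compatible by~(\ref{it:keep}). The next move raises the common value, so $T_j$ has an up step.\hfill\qed
\end{proof}

The \emph{height} $h(Z)$ of a family $Z$ is the supremum of the heights of its walks. If any two arcs of a class $K$ are joined by a walk, we define $h(K)$ in the same way. For every other class we set $h(K)=\infty$. Note that $h(K^{-1})=h(K)$.

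In a family or class of finite height $h$, all closed walks are balanced. So each member has a well-defined level in $\{0,\ldots,h\}$. The members of level 0 form the \emph{bottom} and those of level $h$ form the \emph{top}. These are the two \emph{ends}, which we treat as distinct even when $h=0$.

Let $Z$ be a family of finite height. By Lemma~\ref{lem:mix}(\ref{it:onesided}), any two bottom triangles are compatible. Hence the bottom of $Z$ is a product $B_1\times B_2\times B_3$. The sets $B_i$ are pairwise disjoint, because a triangle has distinct entries. Likewise, the top is a product.

We say that position $i$ of $Z$ is \emph{open at the top} if the $i$th entry of some top triangle has a private upper neighbor. Being \emph{open at the bottom} is defined dually. If several positions are open at the top, then by mixing and Lemma~\ref{lem:mix}(\ref{it:common}), a single top triangle shows this for all of them. A top triangle has no up step, so at most two positions are open at the top. The same holds at the bottom.

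\begin{lemma}\label{lem:project}
Let $Z$ be a family. For distinct $i,j\in\{1,2,3\}$, let $Z_{ij}=\{x_ix_j\colon(x_1,x_2,x_3)\in Z\}$, and let $K_{ij}$ be the class containing $Z_{ij}$.
\begin{enumerate}
\item\label{it:infinite} If $h(Z)=\infty$, then $K_{ij}=Z_{ij}$ and $h(K_{ij})=\infty$.
\item\label{it:higher} If $h(Z)<\infty$ and positions $i,j$ are open at a common end, then $h(K_{ij})>h(Z)$.
\item\label{it:tight} If $h(Z)<\infty$ and positions $i,j$ are not open at a common end, then $K_{ij}=Z_{ij}$ and $h(K_{ij})=h(Z)$. Moreover, each triangle of $Z$ has the same level as its arc in $K_{ij}$.
\item\label{it:min} $h(Z)=\min\{h(K_{12}),h(K_{23}),h(K_{31})\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $i=1$ and $j=2$. Deleting the third entries from a walk in $Z$, and omitting the steps that change only that entry, gives a walk in $K_{12}$ with the same levels. So $h(K_{12})\geq h(Z)$. In case~(\ref{it:higher}), assume by duality that the common end is the top. Take an ascent from the bottom to a top triangle whose first two entries have private upper neighbors. The resulting walk of arcs can be extended by an up step, which proves~(\ref{it:higher}).

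In cases~(\ref{it:infinite}) and~(\ref{it:tight}), let $T=(x,y,z)\in Z$ and consider a step from $xy$ to $x'y'$. We claim that a walk with the same gain leads from $T$ to some triangle $(x',y',z')$. For a side step this is Lemma~\ref{lem:local}(\ref{it:side}). By duality, it remains to consider an up step. In case~(\ref{it:tight}), $T$ is then not at the top. In case~(\ref{it:infinite}), the finite set $Z$ has walks of arbitrarily large gain. So in both cases some walk from $T$ has positive gain. By Lemma~\ref{lem:mix}(\ref{it:follow}), $T$ is compatible with a triangle whose third entry $w$ has a private upper neighbor $z'$. A balanced walk leads from $T$ to the mix $(x,y,w)$, and this has an up step to $(x',y',z')$. The claim follows.

Thus $Z_{12}$ is closed under steps. By Lemma~\ref{lem:local}(\ref{it:link}) it is closed under links, and so $Z_{12}=K_{12}$. In particular, any two arcs of $K_{12}$ are joined by a walk. By the claim, the gain of any walk in $K_{12}$ is also the gain of a walk in $Z$, so $h(K_{12})=h(Z)$. In case~(\ref{it:tight}), an ascent through all of $Z$ now shows that the levels agree.

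For~(\ref{it:min}), we may assume that $h(Z)<\infty$. Some position is not open at the top, and some position is not open at the bottom. Part~(\ref{it:tight}) applies to a pair of positions that includes these.\hfill\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We construct a set $F$ of arcs by selecting one class from each pair $\{K,K^{-1}\}$. A \emph{directed triangle} in a set of arcs consists of three of its arcs of the form $xy,yz,zx$. If the set is a union of classes, no two of which are reverses of each other, then such a triple $(x,y,z)$ is a triangle. Our first aim is to obtain a set $F$ with no directed triangle. The construction starts with $F=\emptyset$ and has three phases.
\medskip

\noindent\textbf{Phase I.} Choose a linear extension $\prec$ of $P$.
\medskip

\noindent Minima of subsets of $X$ are taken with respect to $\prec$. Arcs are compared lexicographically, first by their tails and then by their heads.
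\medskip

\noindent\textbf{Phase II.} For each pair $\{K,K^{-1}\}$ of classes of infinite height, add to $F$ the class that contains the lexicographically smallest arc of $K\cup K^{-1}$.
\medskip

Let $K$ be a class of finite height. It is \emph{open at the top} if for some top arc $xy$ there is an element above $x$ and not above $y$. Being \emph{open at the bottom} is defined dually. The \emph{label} of $K$ is the pair $\lambda(K)=(\nu,a)$, where $\nu\in\{0,1,2\}$ is the number of ends at which $K$ is not open and $a$ is the smallest tail of a bottom arc. We compare labels lexicographically and put
\[\Lambda(K)=\max\{\lambda(K),\lambda(K^{-1})\}.\]

\noindent\textbf{Phase III.} Process the pairs $\{K,K^{-1}\}$ of classes of finite height in increasing lexicographic order of $(-h(K),\Lambda(K))$, breaking ties arbitrarily. Add $K$ to $F$ if $F\cup K$ has no directed triangle, and add $K^{-1}$ otherwise.

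\subsection{No directed triangles after Phase II}

\begin{observation}\label{obs:least}
Let $Z$ be a family of infinite height, and let $a$ be the smallest element that occurs in a triangle of $Z$. Then $a$ does not occur both as a first entry and as a second entry.
\end{observation}
\begin{proof}
Let $C(T)$ be the set of common lower neighbors of a triangle $T$. A balanced walk can be cut, at its visits to its first level, into walks to which Lemma~\ref{lem:mix}(\ref{it:onesided}) applies. By Lemma~\ref{lem:mix}(\ref{it:common}), the ends of any balanced walk therefore have the same value of $C$.

Call $T\in Z$ \emph{full} if it has both a down step and an up step, and fix results $T^-$ and $T^+$ of such steps. By transitivity, each entry of $T^-$ is below the corresponding entry of $T^+$, and $C(T^-)\subseteq C(T^+)$. An entry of $T^-$ that is below two entries of $T^+$ belongs to $C(T^+)\setminus C(T^-)$. Hence, if $C(T^-)=C(T^+)$, there is an up step from $T^-$ to $T^+$. In that case
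\begin{equation}\label{eq:loop}
T,\ T^+,\ T^-,\ T
\end{equation}
is a closed walk with levels $0,1,0,1$.

A side step does not affect whether a triangle has an up step, or whether it has a down step. Indeed, the old and new entries have private neighbors of both kinds, and the other two entries keep their private neighbors.

Now take a walk in $Z$ from level 0 to level $2n+2$, and let $C_k$ be the value of $C$ on its terms of level $k$. For each $k\in\{0,2,\ldots,2n\}$, the walk passes from level $k$ to level $k+2$ by two up steps separated only by side steps. It thus has a full term $T$ of level $k+1$, and $C_k=C(T^-)\subseteq C(T^+)=C_{k+2}$. These $n+1$ inclusions cannot all be strict. So $Z$ has a closed walk of gain 1. Consequently, any two triangles of $Z$ are joined by a balanced walk, $C$ is constant on $Z$, and (\ref{eq:loop}) is a walk with levels $0,1,0,1$ for \emph{every} full $T\in Z$.

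Suppose that $a$ is the first entry of $R\in Z$ and the second entry of $R'\in Z$. Since $\prec$ extends $P$, neither $R$ nor $R'$ has a down step. On a shortest walk from $R$ to a full triangle, only the last term is full. Apart from side steps, this walk must therefore alternate between up steps and down steps, starting with an up step. So it never goes below its first level. The same is true of a shortest walk from $R'$ to a full triangle.

We now walk from $R$ to its full triangle and repeat~(\ref{eq:loop}) many times. We continue along a fixed walk to the full triangle found for $R'$, repeat~(\ref{eq:loop}) backwards there, and finish at $R'$. The numbers of repetitions can be chosen so that the whole walk is balanced and never goes below its first level. By Lemma~\ref{lem:mix}(\ref{it:onesided}), $R$ and $R'$ are compatible. But they have a mix whose first two entries are both $a$, a contradiction.\hfill\qed
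\end{proof}

\begin{lemma}\label{lem:phase2}
After Phase~II, $F$ has no directed triangle.
\end{lemma}
\begin{proof}
Suppose that $xy,yz,zx\in F$, and let $Z$ be the family of $(x,y,z)$. Let $A_i$ be the set of $i$th entries of its triangles. By Lemma~\ref{lem:project}(\ref{it:min}) and~(\ref{it:infinite}), $Z$ has infinite height, and the class of $xy$ has $A_1$ as its set of tails and $A_2$ as its set of heads. Since this class was selected, $\min A_1\preceq\min A_2$. In the same way, $\min A_2\preceq\min A_3$ and $\min A_3\preceq\min A_1$. So the three minima are equal, contrary to Observation~\ref{obs:least}.\hfill\qed
\end{proof}

\subsection{No directed triangles after Phase III}
For a family $Z$ of finite height with bottom $B_1\times B_2\times B_3$, let $\lambda_i(Z)=(\nu_i,\min B_i)$, where $\nu_i$ is the number of ends at which position $i$ is not open. These three labels are distinct, since the sets $B_i$ are disjoint. If $h(K_{ij})=h(Z)$, then Lemma~\ref{lem:project}(\ref{it:tight}) applies. It shows that the bottom of $K_{ij}$ is $B_i\times B_j$, that $\lambda(K_{ij})=\lambda_i(Z)$, and that $\lambda(K_{ij}^{-1})=\lambda_j(Z)$.

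Consider the moment at which a pair $\{K,K^{-1}\}$ is about to be processed in Phase~III. Assume that the current set $F$ has no directed triangle, and let $h=h(K)$. Every class in $F$ has height at least $h$.

\begin{observation}\label{obs:third}
Suppose that $F\cup K$ has a directed triangle, and let $ab$ be any bottom arc of $K$. Then there is an element $c$ such that $bc,ca\in F$ and $(a,b,c)$ is a bottom triangle of a family $Z$ with $h(Z)=h$ and $\lambda_3(Z)<\Lambda(K)$.
\end{observation}
\begin{proof}
Write the directed triangle as $xy,yz,zx$ with $xy\in K$, and let $Z$ be the family of $(x,y,z)$. Then $K_{12}=K$, and $h(Z)=h$ by Lemma~\ref{lem:project}(\ref{it:min}). So the bottom of $K$ is $B_1\times B_2$. It cannot also be $B_2\times B_3$ or $B_3\times B_1$. Hence $K_{23}$ and $K_{31}$ are different from $K$, and so they are contained in $F$. We take any $c\in B_3$.

It remains to bound $\lambda_3(Z)$. We have $\Lambda(K)=\max\{\lambda_1(Z),\lambda_2(Z)\}$. If $K_{23}$ or $K_{31}$ has height $h$, then $\lambda_3(Z)\leq\Lambda(K)$, because that class was processed before $K$. The inequality is strict, as the three labels are distinct.

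Otherwise, by Lemma~\ref{lem:project}, position 3 is open at a common end with position 1, and also at a common end with position 2. Positions 1 and 2 are not open at a common end. It follows that $\nu_3=0$ and $\nu_1=\nu_2=1$, so again $\lambda_3(Z)<\Lambda(K)$.\hfill\qed
\end{proof}

\begin{observation}\label{obs:choice}
At least one of $F\cup K$ and $F\cup K^{-1}$ has no directed triangle.
\end{observation}
\begin{proof}
Suppose that both have one, and fix a bottom arc $ab$ of $K$. Let $c$ and $Z$ be given by Observation~\ref{obs:third}. Apply that observation also to $K^{-1}$ and $ba$, and interchange the first two positions of the resulting family. This gives an element $d$ with $ad,db\in F$ such that $(a,b,d)$ is a bottom triangle of a family $Z'$ with $h(Z')=h$ and $\lambda_3(Z')<\Lambda(K)$.

We shall show that $cd$ is an arc and that its class $L$ satisfies either $h(L)>h$, or $h(L)=h$ and $\Lambda(L)<\Lambda(K)$. The pair $\{L,L^{-1}\}$ has then already been processed. If $cd\in F$, then $bc,cd,db$ is a directed triangle in $F$, and if $dc\in F$, then $ad,dc,ca$ is one. Either is a contradiction.

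Whenever $(x,y,z)\in Z$ and $(x,y,w)\in Z'$, we have $zx,xw\in F$, and so $zx\not\equiv wx$. By Observation~\ref{obs:force}, this implies the following.
\begin{quote}
$(*)$ No private lower neighbor of $z$ in $(x,y,z)$ is below $w$, and no private lower neighbor of $w$ in $(x,y,w)$ is below $z$. The same holds for upper neighbors.
\end{quote}

First let $h=0$. Then $a$ and $b$ do not both have private upper neighbors, and do not both have private lower neighbors. Since $ab$ is an arc, one of them straddles the other, and the latter, say $e$, has no private neighbor in $(a,b,c)$ or in $(a,b,d)$. As $ce$ and $de$ are arcs, both $c$ and $d$ straddle $e$. By $(*)$, there is an up step from $cd$. So $cd$ is an arc and $h(L)>0$.

Now let $h\geq 1$. Choose an ascent that starts at $(a,b,c)$ and visits every triangle of $Z$, and an ascent that starts at $(a,b,d)$ and visits every triangle of $Z'$. Follow a synchronization of the two, and denote the current triangles by $(x,y,z)\in Z$ and $(x',y',w)\in Z'$. We claim that $(x,y,w)$ is always a triangle compatible with $(x',y',w)$, and hence belongs to $Z'$. This holds at the start, where the two are equal. We check each kind of move using Lemma~\ref{lem:mix}(\ref{it:keep}).
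\begin{itemize}
\item Suppose that both ascents take up steps. The new values of $x$ and $y$ are private upper neighbors of these entries in $(x,y,w)$. By Lemma~\ref{lem:mix}(\ref{it:common}), the same holds for $w$. So $(x,y,w)$ also takes an up step. Down steps are similar.
\item A side step that changes $x$ or $y$ is also a side step of $(x,y,w)$, by Lemma~\ref{lem:local}(\ref{it:side}). A side step that changes $z$ has no effect on the claim.
\item After a side step of $(x',y',w)$, the new triangle is compatible with the old $(x,y,w)$. The new $(x,y,w)$ is one of their mixes, so it too is compatible with the new triangle.
\end{itemize}

By the claim, $w$ always has the same private neighbors in $(x,y,w)$ as in $(x',y',w)$, and $(*)$ applies at every stage. Therefore $zw$ takes an up step or a down step whenever the two triangles do. It also takes a side step whenever a side step changes $z$ or $w$. So the pairs $zw$ trace a walk of arcs of height $h\geq 1$ that starts at $cd$. In particular, $cd$ is an arc and $h(L)\geq h$.

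Suppose that $h(L)=h$. The level of $zw$ in $L$ is then the level of the current triangles. Every triangle of $Z$ is visited, so the third entry of each bottom triangle of $Z$ is the tail of a bottom arc of $L$. By $(*)$, the class $L$ is also open at each end at which position 3 of $Z$ is open. Thus $\lambda(L)\leq\lambda_3(Z)$. In the same way, $\lambda(L^{-1})\leq\lambda_3(Z')$. Hence $\Lambda(L)<\Lambda(K)$, as required.\hfill\qed
\end{proof}

Lemma~\ref{lem:phase2} and Observation~\ref{obs:choice} give the following by induction.

\begin{lemma}\label{lem:phase3}
After Phase~III, $F$ contains exactly one class from each pair $\{K,K^{-1}\}$ and has no directed triangle.
\end{lemma}

\subsection{No switching paths and no circuits}
Let $F_1$ be the set of witnesses of the arcs in $F$, and let $F_2$ be the set of witnesses of their reverses. These sets are disjoint, since arcs with a common witness are in the same class. By Observation~\ref{obs:witness}, they partition the non-isolated vertices of $P^*$, and every edge of $P^*$ has one end in each.

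From here on we use only the properties of $F$ stated in Lemma~\ref{lem:phase3}. The set of reverses of the arcs in $F$ has them too. So in our arguments we may interchange $F_1$ and $F_2$, and we may pass to the dual order while keeping the color of each gap.

The configuration in the next lemma corresponds to the strict switching paths of Francis and Jacob~\cite{francisjacob}.

\begin{lemma}\label{lem:switch}
Let $\{i,j\}=\{1,2\}$. There are no elements $a,b,w,z$ such that $a<b$, $[w,b],[a,z]\in F_i$ and $[w,z]\in F_j$.
\end{lemma}
\begin{proof}
Suppose that there are, say with $i=1$. The gap $[w,z]$ is a witness of some arc. By duality, we may assume that this arc is $wz'$ with $z'<z$. Then $z'w\in F$. We have $z'\not<b$, since otherwise $[w,b]$ would also be a witness of $wz'$. So there is an up step from $az'$ to $bz$. As $[a,z]\in F_1$, we get $bz\in F$ and $[z',b]\in F_2$.

The gap $[w,b]$ is a witness of an arc in $F$. Suppose that this arc is $wa'$ with $a'<b$. Then $a'\not<z$, since otherwise $[w,z]$ would be a witness of it. So there is an up step from $a'z'$ to $bz$, and $wa',a'z',z'w$ is a directed triangle in $F$.

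Otherwise the arc is $w'b$ with $w<w'$. Then $z'\not<w'$, since otherwise $[z',b]$ would be a witness of it. So there is an up step from $z'w$ to $zw'$, and $w'b,bz,zw'$ is a directed triangle in $F$. Both cases contradict Lemma~\ref{lem:phase3}.\hfill\qed
\end{proof}

Let $G$ be a set of gaps. We say that there is a \emph{rise} from $x$ to $y$ if $x<y$, and a \emph{fall} from $y$ to $x$, written $y\searrow x$, if $[x,y]\in G$. A \emph{$G$-circuit} is a non-empty closed sequence of rises and falls that has equally many of each. An element may occupy several positions of a circuit. We give levels to the positions, so that a rise adds 1 and a fall subtracts 1. If $x$ and $y$ occupy non-consecutive positions and the level of $y$ exceeds that of $x$ by 1, then the pair $(x,y)$ is a \emph{chord}.

\begin{observation}\label{obs:shortest}
Let $G$ be an independent set of $P^*$. A shortest $G$-circuit, if one exists, has length at least 6, and each of its chords is a gap that is not in $G$.
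\end{observation}
\begin{proof}
Length 2 is impossible, and in a circuit of length 4 the two falls would use adjacent gaps. Let $(x,y)$ be a chord. If $x<y$, we can replace the part of the circuit from $x$ to $y$ by one rise. If $[x,y]\in G$, we can replace the part from $y$ to $x$ by one fall. Either gives a shorter $G$-circuit.\hfill\qed
\end{proof}

\begin{lemma}\label{lem:nocircuit}
There is no $F_1$-circuit.
\end{lemma}
\begin{proof}
Suppose otherwise, and take a shortest one. No chord is in $F_1$, so no two chords are adjacent in $P^*$.

Assume first that rises and falls alternate, so that the circuit is
\[a_1<b_1\searrow a_2<b_2\searrow\cdots\searrow a_k<b_k\searrow a_1\]
with $k\geq 3$. If $k\geq 4$, then $[a_1,b_3]$ and $[a_3,b_1]$ are adjacent chords. So $k=3$, and we take indices modulo 3. Each $[a_i,b_{i+1}]$ is a chord and hence a gap. Thus $a_{i+1}a_i$ is an arc with the witness $[a_{i+1},b_i]\in F_1$. These three arcs form a directed triangle in $F$, a contradiction.

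Hence there are two consecutive rises. For any two consecutive rises $a<b<c$, the circuit has two consecutive falls $c'\searrow d\searrow a'$ on the same three levels, and conversely. In this situation the two falls come immediately before or immediately after the two rises, since otherwise $[a,d]$ and $[d,c]$ would be adjacent chords.

Passing to the dual order and reading the circuit backwards reverses its sequence of rises and falls. So we may assume that it contains a segment
\[a<b<c\searrow d\searrow e.\]

\noindent\textit{Claim.} For any such segment, there is no $e'>e$ for which $e'd$ is an arc, and the segment is followed by a fall.
\medskip

Both $[a,d]$ and $[e,b]$ are chords. The first is adjacent to $[d,c]$, so it is in $F_2$. Since $[e,d]\in F_1$, Lemma~\ref{lem:switch} shows that $[e,b]\notin F_2$. So $[e,b]$ is isolated in $P^*$. It follows that every $e'>e$ is above $a$, as otherwise $[a,e']$ would be adjacent to $[e,b]$.

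If $e'd$ were an arc for such an $e'$, it would have the witnesses $[e,d]\in F_1$ and $[a,d]\in F_2$, which is impossible. Next, suppose that the segment is followed by a rise $e<e'$. As $a<e'$, the pair $(a,e')$ is not a chord, so its two positions are consecutive. The circuit has length at least 6, so this can only mean that it continues with $e'\searrow a$. But then $a\not<e'$, a contradiction. This proves the claim.
\medskip

By the claim, the circuit contains $d\searrow e\searrow g$ for some $g$. These two falls are not preceded by a rise, so they are followed by two rises. We can therefore apply the claim in the dual order to the segment $d\searrow e\searrow g<g'<g''$, read backwards. It says that there is no $d'<d$ for which $ed'$ is an arc. Together with the claim itself, this shows that $[e,d]$ is not a witness of any arc, contrary to $[e,d]\in F_1$.\hfill\qed
\end{proof}

\subsection{Constructing the two semiorders}
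The next lemma is the usual potential argument for representations of semiorders (see~\cite{pirlot}).

\begin{lemma}\label{lem:potential}
If $G$ is a set of gaps and there is no $G$-circuit, then some semiorder on $X$ contains $P$ and is disjoint from $G$.
\end{lemma}
\begin{proof}
Consider the digraph on $X$ formed by the rises and the falls. Every non-empty closed walk in it contains a fall. If such a walk has more rises than falls, then two rises are consecutive, and by transitivity they can be merged. Repeating this would give a $G$-circuit. Hence every cycle has more falls than rises.

Give each rise the weight $1+1/n$ and each fall the weight $-1$. Every simple cycle now has negative weight. Let $f(x)$ be the largest weight of a directed path, possibly of length 0, that ends at $x$. Then $f(y)>f(x)+1$ whenever $x<y$, and $f(y)\leq f(x)+1$ whenever $[x,y]\in G$. The semiorder represented by $f$ is as required.\hfill\qed
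\end{proof}

By Lemmas~\ref{lem:nocircuit} and~\ref{lem:potential}, there is a semiorder $S_1\supseteq P$ that is disjoint from $F_1$. Let $f$ represent it, and let $G=S_1\setminus P$. The set $G$ consists of the gaps that still have to be omitted. It may include isolated vertices of $P^*$.

\begin{lemma}\label{lem:second}
There is no $G$-circuit.
\end{lemma}
\begin{proof}
Since $G$ is disjoint from $F_1$, it is independent in $P^*$. Suppose that there is a $G$-circuit, and take a shortest one. The ends of each rise or fall, with the one of lower level first, form a pair in $S_1=P\cup G$. By Observation~\ref{obs:shortest}, the length is at least 6 and no chord is in $S_1$.

There are five consecutive positions of which the first and fifth have equal levels and the second and fourth have equal levels. To see this, take the five positions centered at one of the highest level $k$. If they do not have the property, then the first or the fifth has level $k$. Shifting by one position towards it gives the levels $k-1,k,k-1,k,k-1$.

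The first two and the last two of these positions give pairs $(x,y),(x',y')\in S_1$ for which $(x,y')$ and $(x',y)$ are chords. Then
\[f(y')\leq f(x)+1<f(y)\leq f(x')+1<f(y'),\]
a contradiction.\hfill\qed
\end{proof}

By Lemmas~\ref{lem:potential} and~\ref{lem:second}, there is a semiorder $S_2\supseteq P$ that is disjoint from $S_1\setminus P$. Thus $S_1\cap S_2=P$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Recognition algorithms for orders and graphs}\label{sec:algorithms}
The graph $P^*$ can have $\Theta(n^4)$ edges, but Observation~\ref{obs:witness} allows us to test it without listing them.

\begin{corollary}\label{cor:orders}
Let $P$ be an order with $n$ elements and $m$ comparable pairs. One can decide in time $O(n(n+m))$ whether $\sdim(P)\leq 2$. If so, two semiorders whose intersection is $P$ can be found in time $O(n^4)$.
\end{corollary}
\begin{proof}
We find $W(x,y)$ by scanning the elements below $x$ and the elements above $y$. Over all pairs $x,y$, this takes time $O(n(n+m))$. Form a graph $H$ whose vertices are the gaps and the arcs, and in which each arc is adjacent to its reverse and to its witnesses. Observation~\ref{obs:witness} does not use the bipartiteness of $P^*$. It shows that the ends of each edge of $P^*$ are joined by a path of length 3 in $H$. It also shows that a proper 2-coloring of $P^*$ extends to $H$, by giving each arc the color that its witnesses do not have. So $H$ is bipartite if and only if $P^*$ is. As $H$ has size $O(n(n+m))$, the first statement follows from Theorem~\ref{thm:main}.

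For the second statement, all links and all steps between arcs can be listed in time $O(n^4)$. Graph searches then give the classes and their heights, levels and labels. Here a class has finite height exactly when it is connected by steps and its arcs can be given consistent levels. In Phase~III, a class $K$ can be tested in time $O(n|K|)$, so all the tests take time $O(n^3)$. Finally, each use of Lemma~\ref{lem:potential} is a Bellman--Ford computation, which takes time $O(n^3)$.\hfill\qed
\end{proof}

Fix two parallel lines. A \emph{unit parallelogram} is the convex hull of two closed unit intervals, one on each line. A \emph{unit parallelogram graph} is an intersection graph of unit parallelograms. Two of them are disjoint exactly when one lies to the left of the other on both lines. So these graphs are the incomparability graphs of the orders with $\sdim(P)\leq 2$ (see~\cite{ryan}).

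\begin{corollary}
Unit parallelogram graphs on $n$ vertices can be recognized in time $O(n^3)$.
\end{corollary}
\begin{proof}
In time $O(n^3)$ we can find a transitive orientation $P$ of the complement of the graph, or determine that there is none~\cite{golumbic}. By the theorem of Felsner and M\"ohring~\cite{felsnermohring}, if two orders have the same comparability graph and one has semiorder dimension at most two, then so does the other. It is therefore enough to apply Corollary~\ref{cor:orders} to $P$.\hfill\qed
\end{proof}

In contrast, recognizing parallelogram graphs is NP-complete when the parallelograms may have different widths~\cite{msz}.

\section{Conclusion}
\noindent\textbf{Three semiorders.}
The number two in Corollary~\ref{cor:orders} cannot be raised to three unless $\mathrm{P}=\mathrm{NP}$. Given a bipartite graph with parts $A$ and $B$, put $a<b$ whenever $a\in A$ and $b\in B$ are non-adjacent. The pairs of $A\times B$ omitted by a semiorder form a chain graph, that is, a bipartite graph with no induced $2K_2$. Conversely, deleting the edges of a chain graph from $A\times B$ leaves a semiorder. So the order just defined has semiorder dimension at most three exactly when the edges of the graph can be covered by three chain subgraphs. Yannakakis~\cite{yannakakis} proved that deciding this is NP-complete.
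\medskip

\noindent\textbf{Level planarity.}
Our classes resemble the equivalence classes in the 2-SAT formulation of level planarity by Randerath et al.~\cite{randerath}. There too, the transitivity constraints can be dropped. Br\"uckner, Rutter and Stumpf~\cite{brs} showed that this fact is equivalent to the Hanani--Tutte theorem for level planarity. Randerath et al.\ proposed to orient their classes greedily in an arbitrary order, and Fink et al.~\cite{fink} showed that this can fail. Phase~III is a greedy procedure of a similar kind, and our proof of its correctness depends on the order in which the classes are processed.
\medskip

Theorem~\ref{thm:main} describes the obstructions to semiorder dimension two as odd cycles of $P^*$. It does not give an explicit list of the minimal forbidden suborders, a question that Apke and Schrader~\cite{apke} answered in part for interval orders. We also do not know whether recognition is possible in time $O(n^2)$, as it is for interval dimension two~\cite{ma}.

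\begin{thebibliography}{99}
\bibitem{apke} Apke, A., Schrader, R.: A characterization of interval orders with semiorder dimension two. Discrete Appl. Math. \textbf{297}, 142--151 (2021)

\bibitem{brs} Br\"uckner, G., Rutter, I., Stumpf, P.: Level planarity: transitivity vs.\ even crossings. arXiv:1808.09931 (2018)

\bibitem{cogis} Cogis, O.: On the Ferrers dimension of a digraph. Discrete Math. \textbf{38}, 47--52 (1982)

\bibitem{ddf} Doignon, J.-P., Ducamp, A., Falmagne, J.-C.: On realizable biorders and the biorder dimension of a relation. J. Math. Psych. \textbf{28}, 73--109 (1984)

\bibitem{felsnermohring} Felsner, S., M\"ohring, R.H.: Note: Semi-order dimension two is a comparability invariant. Order \textbf{15}, 385--390 (1998)

\bibitem{felsnertrotter} Felsner, S., Trotter, W.T.: Dimension, graph and hypergraph coloring. Order \textbf{17}, 167--177 (2000)

\bibitem{fink} Fink, S.D., Pfretzschner, M., Rutter, I., Stumpf, P.: Level planarity is more difficult than we thought. arXiv:2409.01727 (2024)

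\bibitem{francisjacob} Francis, M.C., Jacob, D.: The lexicographic method for the threshold cover problem. arXiv:1912.05819 (2019)

\bibitem{gallai} Gallai, T.: Transitiv orientierbare Graphen. Acta Math. Acad. Sci. Hungar. \textbf{18}, 25--66 (1967)

\bibitem{golumbic} Golumbic, M.C.: Algorithmic Graph Theory and Perfect Graphs. Academic Press (1980)

\bibitem{hkm} Habib, M., Kelly, D., M\"ohring, R.H.: Interval dimension is a comparability invariant. Discrete Math. \textbf{88}, 211--229 (1991)

\bibitem{hellhuang} Hell, P., Huang, J.: Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs. J. Graph Theory \textbf{20}, 361--374 (1995)

\bibitem{ma} Ma, T.-H., Spinrad, J.P.: On the 2-chain subgraph cover and related problems. J. Algorithms \textbf{17}, 251--268 (1994)

\bibitem{mertzios} Mertzios, G.B.: The recognition of simple-triangle graphs and of linear-interval orders is polynomial. SIAM J. Discrete Math. \textbf{29}, 1150--1185 (2015)

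\bibitem{msz} Mertzios, G.B., Sau, I., Zaks, S.: The recognition of tolerance and bounded tolerance graphs. SIAM J. Comput. \textbf{40}, 1234--1257 (2011)

\bibitem{pirlot} Pirlot, M.: Minimal representation of a semiorder. Theory and Decision \textbf{28}, 109--141 (1990)

\bibitem{randerath} Randerath, B., Speckenmeyer, E., Boros, E., Hammer, P.L., Kogan, A., Makino, K., Simeone, B., \v{C}epek, O.: A satisfiability formulation of problems on level graphs. Electron. Notes Discrete Math. \textbf{9}, 269--277 (2001)

\bibitem{raschle} Raschle, T., Simon, K.: Recognition of graphs with threshold dimension two. In: Proc. STOC '95, pp. 650--661 (1995)

\bibitem{ryan} Ryan, S.: Trapezoid order classification. arXiv:math/9612219 (1996)

\bibitem{scott} Scott, D., Suppes, P.: Foundational aspects of theories of measurement. J. Symbolic Logic \textbf{23}, 113--128 (1958)

\bibitem{takaoka} Takaoka, A.: Linear-semiorders and their incomparability graphs. arXiv:1907.07845 (2019)

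\bibitem{whittaker} Whittaker, J.V.: A mountain-climbing problem. Canad. J. Math. \textbf{18}, 873--882 (1966)

\bibitem{yannakakis} Yannakakis, M.: The complexity of the partial order dimension problem. SIAM J. Algebraic Discrete Methods \textbf{3}, 351--358 (1982)
\end{thebibliography}
\end{document}
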